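\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{An improved lower bound for colorability saturation games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the colorability saturation game, Maxi and Mini alternately add edges to an initially empty graph on $n$ vertices, which has to stay $k$-colorable. They stop when no edge can be added. Maxi wants the final graph to have many edges, and Mini wants it to have few. Write the number of edges that are missing after optimal play as $\gamma\cdot n^2/(2k)$. Keusch proved that $3/2-o(1)\le\gamma\le2$ when $k$ and $n/k$ tend to infinity, and asked for the correct constant.

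We prove that $\gamma\le 8/5+o(1)$, which closes four fifths of the gap. In our strategy Maxi attempts to build cliques that Mini may be able to block, and we show that blocking them forces enough variation among their color sets to make up for the loss. We also show that for $k\equiv1\pmod 3$, Mini cannot improve asymptotically on Keusch's bound by building stars. Whether the correct constant is $3/2$ remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mathcal P$ be a monotone increasing graph property. A graph is \emph{$\mathcal P$-saturated} if it is edge-maximal among the graphs on its vertex set that do not have $\mathcal P$. The largest and smallest sizes of such a graph on $n$ vertices are the Tur\'an number and the saturation number of $\mathcal P$; see \cite{faudree} for a survey of the latter.

A saturation game singles out a value between these two extremes. Two players, Maxi and Mini, alternately add one edge to a graph on $n$ vertices, starting from the empty graph and never creating $\mathcal P$, until they arrive at a saturated graph $G_{end}$. Maxi tries to maximize the number of edges of $G_{end}$, and Mini tries to minimize it. The outcome under optimal play is the \emph{score} $s(n,\mathcal P)$. Our results hold whichever player moves first.

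The best-known example is the triangle-free game, whose score is only known to lie between $\Omega(n\log n)$ \cite{furedi} and $(26/121+o(1))n^2$ \cite{biro}. Connectivity and matching games were studied in \cite{carraher,hefetz}, and games with forbidden families of cycles in \cite{english,spiro}.

This paper is about the property $\chi_{>k}$ of having chromatic number larger than $k$. Here $G_{end}$ is a complete $k$-partite graph, and the players fight over how balanced its parts are. Carraher, Kinnersley, Reiniger, and West \cite{carraher} showed that $s(n,\chi_{>2})=\lfloor n^2/4\rfloor$. Hefetz, Krivelevich, Naor, and Stojakovi\'c \cite{hefetz} proved $s(n,\chi_{>3})\le21n^2/64+O(n)$, and they used a randomized strategy to obtain $s(n,\chi_{>k})\ge\binom n2(1-O(\log k/k))$ for large $n$. Keusch \cite{keusch} found that $s(n,\chi_{>4})=n^2/3+O(n)$ and proved the following general bounds, which to our knowledge have not been improved since.

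\begin{theorem}[Theorems 1.2 and 1.3 in \cite{keusch}]\label{thm:keusch}
For $k\ge4$ and $n>k$,
\[
\binom n2\Big(1-\frac1{\lceil k/2\rceil}\Big)\le s(n,\chi_{>k})\le\binom n2\Big(1-\frac1{k-\lfloor(k-1)/3\rfloor}\Big)+n .
\]
\end{theorem}

Define $\gamma=\gamma(n,k)$ by $\binom n2-s(n,\chi_{>k})=\gamma\cdot n^2/(2k)$. If $k\to\infty$ and $n/k\to\infty$, then Theorem~\ref{thm:keusch} gives $3/2-o(1)\le\gamma\le2$. Keusch asked for the correct constant, and he suspected that his lower bound on the score is not optimal. Our main result confirms this.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $k\ge2$ and $n>k$,
\[
s(n,\chi_{>k})\ge\binom n2\bigg(1-\frac1k\Big(\frac85+C\sqrt{\frac{\log k}{k}}\Big)\bigg)-5n .
\]
In particular, if $k\to\infty$ and $n/k\to\infty$, then $3/2-o(1)\le\gamma\le8/5+o(1)$.
\end{theorem}

This improves the lower bound of Theorem~\ref{thm:keusch} as soon as $k$ and $n/k$ exceed an absolute constant. We believe that the correct constant is $3/2$, but we have not been able to prove this. Our second result gives some evidence. For the upper bound in Theorem~\ref{thm:keusch}, Mini builds $\lfloor(k-1)/3\rfloor$ spanning stars. When $k\equiv1\pmod3$, she cannot do better with any small number of complete or partial stars, even if she chooses their centers during the game.

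\begin{theorem}\label{thm:stars}
Let $\ell\ge1$, $k\ge3\ell+1$, and $n>k$. Maxi has a strategy with the following property for every $h$. If some set of $h$ vertices meets each of Mini's first $\ell n$ edges, then $G_{end}$ has at least
\[
\binom n2\Big(1-\frac1{2\ell+1}\Big)-\ell hn
\]
edges.
\end{theorem}

For fixed $k=3\ell+1$ and $h=o(n)$, this matches the upper bound of Theorem~\ref{thm:keusch} up to $o(n^2)$.

From \cite{keusch} we take the plan of covering the vertices by disjoint cliques and of answering Mini where she attacks. In \cite{keusch} the cliques have size about $k/2$, and a degeneracy argument shows that all their edges can be played. We aim for cliques of size about $5k/8$ and accept that Mini may block some of their edges. To block an edge, she has to join part of the planned clique to all colors that are absent from it. If she does so through vertices of large degree, then Maxi is fast enough to finish the clique first. Otherwise the absent colors must occur on many other vertices, and this balances $G_{end}$ enough to pay for the blocked edges.

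Section~\ref{sec:prelim} contains the notation, two coloring lemmas, and the form that both of our strategies take. We prove Theorem~\ref{thm:main} in Section~\ref{sec:lower} and Theorem~\ref{thm:stars} in Section~\ref{sec:stars}. Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

The game is played on a set $V$ of $n>k$ vertices. We write $c:V\to[k]$ for a proper coloring of the complete $k$-partite graph $G_{end}$, and $n_j$ for the number of vertices of color $j$. Thus $G_{end}$ misses $\sum_j\binom{n_j}2$ edges. Note that $c$ is also a proper coloring of every graph that appears during the game. At any moment, $d(v)$ denotes the number of edges at $v$ that \emph{Mini} has played so far. A non-edge $e$ of the current graph $G$ is \emph{legal} if $G+e$ is $k$-colorable, and \emph{blocked} otherwise. Logarithms are natural.

\begin{lemma}\label{lem:degree}
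Let $G$ be $k$-colorable and let $e$ be a non-edge of $G$. If an endpoint $v$ of $e$ has degree less than $k$ in $G+e$, then $e$ is legal.
\end{lemma}

\begin{proof}
Color $G-v$, and give $v$ a color that none of its neighbors in $G+e$ has.
\end{proof}

The next lemma describes what a blocked edge looks like. Its proof is the augmenting path argument behind Hall's theorem.

\begin{lemma}\label{lem:blocked}
Let $c$ be a proper $k$-coloring of a graph $G$, and let $A$ be a vertex set on which $c$ is injective. Suppose that $uz$ is blocked, where $u\in A$ and $z\notin A$. Then there is a set $S\subseteq A$ containing $u$ such that every $v\in S$ has, for every color $j\notin c(S)$, a neighbor of color $j$ outside $A$.
\end{lemma}

\begin{proof}
Since $uz$ is blocked, $c(u)=c(z)$. For distinct $v,v'\in A$, draw an arc $v\to v'$ if $v$ has no neighbor of color $c(v')$ outside $A$. Let $S$ consist of $u$ and all vertices that can be reached from $u$ along arcs. No arc leaves $S$, which proves the claim for $j\in c(A)\setminus c(S)$.

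Now let $j\notin c(A)$, and suppose that some $v\in S$ has no neighbor of color $j$. Take a directed path $u=v_0\to\dots\to v_r=v$, where possibly $r=0$. Recolor $v_i$ with $c(v_{i+1})$ for $i<r$, and recolor $v_r$ with $j$. The colors on $A$ remain distinct, and no recolored vertex has a neighbor of its new color outside $A$. So the new coloring is proper. It gives $u$ and $z$ different colors, a contradiction.
\end{proof}

Both of our strategies are \emph{list strategies}. Before the game, Maxi assigns to each vertex $v$ an ordered list of pairs containing $v$. To \emph{examine} an entry means to cross it off its list and, if it is a legal non-edge, to play it. A turn of Maxi has three steps.
\begin{enumerate}
\item[(S1)] In response to Mini's last edge, she gives a \emph{credit} to at most one vertex, by a rule that depends on the strategy. If the list of this vertex is not exhausted, she examines its first remaining entry.
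\item[(S2)] While she has not played an edge in this turn and some list is not exhausted, she examines the first remaining entry of such a list.
\item[(S3)] If she has still not played an edge, she plays any legal edge.
\end{enumerate}
If Maxi starts, she skips (S1) in her first turn. When the game ends, we let her carry out (S1), if Mini moved last, and then (S2) once more. This adds no edge, but it ensures that every entry is examined at some moment. At the moment when the $p$-th entry in the list of $v$ is examined, the following facts hold.
\begin{enumerate}
\item[(F1)] The vertex $v$ has received at most $p$ credits.
\item[(F2)] All edges that Maxi has played so far are entries that were examined earlier.
\end{enumerate}

To set up the lists, we use that $K_r$ has an orientation in which all out-degrees are at most $\lfloor r/2\rfloor$. For odd $r$, arrange the vertices in a cycle and let each point to the next $(r-1)/2$ vertices. For even $r$, delete a vertex from this orientation of $K_{r+1}$. To \emph{distribute} a set of $r$ vertices means to orient its pairs in this way and to put each pair on the list of its initial vertex.

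\section{Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:main}. The statement is trivial for bounded $k$ if $C$ is large, so we assume that $k$ is sufficiently large. Put
\[
D:=\big\lceil3\sqrt{k\log k}\,\big\rceil,\qquad b:=\lfloor k/8\rfloor-D,\qquad a:=4b+1,\qquad m:=a+b,\qquad\Delta:=6b+D+1 .
\]
Then
\begin{equation}\label{eq:param}
k\ge8b+8D,\qquad b\ge2D,\qquad a\ge k/3 .
\end{equation}

The \emph{defect} of a set $Q$ of $m$ vertices is $t(Q):=m-|c(Q)|$. It vanishes exactly when $Q$ is a clique of $G_{end}$. Theorem~\ref{thm:main} rests on the following lemma, whose third statement says that defects are compensated by colors which are absent from some sets but frequent elsewhere.

\begin{lemma}\label{lem:main}
For every deterministic strategy of Mini, there is a play against this strategy after which there exists a family $\cQ$ of disjoint $m$-sets with the following properties. Let $N:=|\cQ|$, and let $M_j$ be the number of $Q\in\cQ$ with $j\notin c(Q)$. Then
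\begin{enumerate}[(i)]
\item $n-mN\le n/k^2+2m$,
\item $n_j\le\frac32N+2n/k^2+6$ for every color $j$, and
\item $\sum_jn_jM_j\ge\frac32N\sum_{Q\in\cQ}t(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:main} to an optimal strategy of Mini. The resulting graph $G_{end}$ has at most $s(n,\chi_{>k})$ edges, so it suffices to bound the number of its missing edges from above.

Let $T:=\sum_{Q\in\cQ}t(Q)$ and $X:=n-mN$. Color $j$ occurs in $N-M_j$ members of $\cQ$, so we can write $n_j=N-M_j+E_j$ with $E_j\ge0$. Summing over the colors gives
\[
\sum_jE_j=n-\sum_{Q\in\cQ}|c(Q)|=T+X\le n .
\]
By (ii) and (iii),
\begin{align*}
\sum_jn_j^2&=Nn-\sum_jn_jM_j+\sum_jn_jE_j\\
&\le Nn-\frac32NT+\Big(\frac32N+\frac{2n}{k^2}+6\Big)(T+X)
\le Nn+\frac32NX+\frac{2n^2}{k^2}+6n .
\end{align*}
Using $N\le n/m$ and (i), we obtain $\sum_jn_j^2\le n^2/m+3n^2/k^2+9n$. Hence the number of missing edges is
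\[
\frac12\Big(\sum_jn_j^2-n\Big)\le\binom n2\Big(\frac1m+\frac3{k^2}\Big)+5n .
\]
Since $m=5k/8-O(\sqrt{k\log k})$, this proves the bound on the score. The lower estimate for $\gamma$ comes from Theorem~\ref{thm:keusch}.
\end{proof}

We now describe Maxi's list strategy. She chooses $N_0:=2\lfloor n/(2m)\rfloor$ disjoint $m$-sets, called \emph{blocks}. She splits each block into a \emph{core} of size $a$ and an ordered \emph{tail} of size $b$. She pairs up the blocks, and the two tails of each pair form a \emph{group} of size $2b$. The fewer than $2m$ vertices outside the blocks are split into at most six further groups of size at most $2b$. So every vertex lies in exactly one core or group. The lists are as follows.
\begin{enumerate}
\item[(L1)] Every core and every group is distributed. This puts exactly $2b$ entries on the list of each core vertex, and at most $b$ entries on every other list.
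\item[(L2)] If $v$ is in the core of a block with tail $z_1,\dots,z_b$, then the entries $vz_1,\dots,vz_b$ are appended to the list of $v$, in this order.
\end{enumerate}
If all entries become edges, then all blocks are cliques. The edges between paired tails limit the damage if this fails.

It remains to say who receives the credits. An edge of Mini is \emph{early at $v$} if it is one of the first $\Delta$ edges that she plays at $v$. Let $Q(v)$ be the block containing $v$; if there is none, $Q(v)$ is a dummy symbol. Each edge $vw$ of Mini names two \emph{nominees}, which may coincide.
\begin{enumerate}
\item[(N1)] If the edge is early at both endpoints, the nominees are $v$ and $w$.
\item[(N2)] If it is early at $v$ but not at $w$, they are $v$ and $Q(v)$.
\item[(N3)] If it is early at neither endpoint, they are $Q(v)$ and $Q(w)$.
\end{enumerate}
In step (S1), Maxi tosses a fair coin to select one of the two nominees. A selected vertex receives the credit. A selected block passes the credit on to one of its core vertices, serving them in a fixed cyclic order. If the dummy is selected, no credit is given. Assigning each arriving edge to a random endpoint is a standard rule in online edge orientation; see \cite{ajtai}. What matters for us is the additional property that
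\begin{equation}\label{eq:nominate}
\text{an edge $vw$ of Mini that is not early at $w$ always nominates $Q(v)$.}
\end{equation}

For a vertex or block $R$, let $\nu(R)$ be the number of edges that have nominated $R$ so far, and let $\kappa(R)$ be the number of times that $R$ has been selected. Both counters are updated at the coin toss. In particular, $\nu(v)=\min\{d(v),\Delta\}$ whenever an entry is examined. We call a vertex $v$, or a block $Q$, \emph{lucky} if throughout the game
\[
2\kappa(v)\ge\nu(v)-D,\qquad\text{or}\qquad2\kappa(Q)\ge\min\{\nu(Q),k^2\}-aD,
\]
respectively. A block is \emph{good} if it is lucky and all its vertices are lucky. Let $Y$ be the number of vertices that are unlucky or lie in a block that is not good.

\begin{lemma}\label{lem:luck}
Against every deterministic strategy of Mini, $\mathbb E[Y]\le n/k^2$.
\end{lemma}

\begin{proof}
Fix a vertex or block $R$. Whenever an edge nominates $R$, mark one side of the coin that would select $R$, and record whether this side comes up. The side is marked before the toss, so the records form a sequence of independent fair bits, which we extend by further such bits after the game. At all times $\kappa(R)$ is at least the sum of the first $\nu(R)$ bits. By Hoeffding's inequality \cite{hoeffding}, the sum of the first $r$ bits is less than $(r-x)/2$ with probability at most $e^{-x^2/(2r)}$, for every $x>0$.

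A union bound over $r\le\Delta\le k$ shows that a vertex is unlucky with probability at most $ke^{-D^2/(2k)}\le k^{-3}$. A union bound over $r\le k^2$, together with $a\ge k/3$, shows that a block is unlucky with probability at most $k^2e^{-D^2/18}\le k^{-3}$. So each vertex is counted in $Y$ with probability at most $(m+1)k^{-3}\le k^{-2}$.
\end{proof}

The rest of the analysis is deterministic. We first show that Mini cannot block the entries from (L1) on the list of a lucky vertex.

\begin{lemma}\label{lem:cliques}
Let $v$ be a lucky vertex. When the $p$-th entry of its list is examined, we have $d(v)\le2p+D$. If $v$ is a core vertex, then even
\begin{equation}\label{eq:progress}
d(v)+2\Big\lfloor\frac{\kappa(Q(v))}a\Big\rfloor\le2p+D .
\end{equation}
Moreover, any two lucky vertices in the same core or in the same group are adjacent in $G_{end}$.
\end{lemma}

\begin{proof}
Put $\lambda:=\lfloor\kappa(Q(v))/a\rfloor$ if $v$ is a core vertex, and $\lambda:=0$ otherwise. The vertex $v$ has received at least $\kappa(v)+\lambda$ credits. Since it is lucky, (F1) gives
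\[
\min\{d(v),\Delta\}+2\lambda\le2p+D .
\]
As $p\le3b$, the right-hand side is smaller than $\Delta$. Hence the minimum equals $d(v)$, which proves both inequalities.

A pair of lucky vertices in the same core or group is, by (L1), the $p$-th entry on the list of one of them, say $v$. Suppose that it is a non-edge when it is examined. We bound the degree that $v$ has once this edge is added.

If $v$ is a core vertex, then $p\le2b$. The only entries that join $v$ to a vertex outside its core come later on the list of $v$. So by (F2), all of Maxi's edges at $v$ lie in the core, and the degree is at most $(4b+D)+4b$. If $v$ is in a group, then $p\le b$, and Maxi's edges at $v$ lead to its group or to the core of its block. The degree is then at most $(2b+D)+(2b-1)+a$. Both bounds equal $8b+D<k$. By Lemma~\ref{lem:degree} the edge is legal, and Maxi plays it.
\end{proof}

Entries from (L2) may be blocked, and the next lemma says what this requires of Mini. For a block $Q$ and a color $j\notin c(Q)$, let $\sigma_j(Q)$ be the number of core vertices $v$ of $Q$ for which Mini has played an edge $vw$ that is early at $w$ and satisfies $c(w)=j$. For $j\in c(Q)$, put $\sigma_j(Q):=0$. We postpone the proof to the end of the section.

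\begin{lemma}\label{lem:defect}
Every good block $Q$ satisfies $\sum_j\sigma_j(Q)\ge4a\cdot t(Q)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:luck}, some outcome of the coin tosses leads to a play with $Y\le n/k^2$. Take this play, and let $\cQ$ be the family of good blocks. At most $Y+2m$ vertices lie outside the good blocks, which proves (i).

Consider the vertices of color $j$ that are not counted in $Y$. By Lemma~\ref{lem:cliques}, there is at most one of them in each of the $N$ cores of good blocks, and at most one in each of the at most $N_0/2+6$ groups. Since $N_0\le N+Y$, we get
\[
n_j\le N+\frac{N_0}2+6+Y\le\frac32N+2Y+6,
\]
which proves (ii).

For (iii), put $\sigma_j:=\sum_{Q\in\cQ}\sigma_j(Q)$. Only blocks without color $j$ contribute, and each contributes at most $a$, so $\sigma_j\le aM_j$. At most $\Delta$ edges are early at any one vertex, so also $\sigma_j\le\Delta n_j$. Furthermore $N\le n_j+M_j$, since at most $n_j$ blocks contain color $j$. Together,
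\[
N\sigma_j\le n_j\sigma_j+M_j\sigma_j\le(a+\Delta)\,n_jM_j .
\]
We sum over $j$ and apply Lemma~\ref{lem:defect} to obtain
\[
\sum_jn_jM_j\ge\frac{4a}{a+\Delta}\,N\sum_{Q\in\cQ}t(Q).
\]
Finally, $4a/(a+\Delta)=(16b+4)/(10b+D+2)\ge3/2$, because $b\ge2D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
Let $A$ be the core of $Q$, let $z_1,\dots,z_b$ be its tail, and assume that $t:=t(Q)\ge1$. By Lemma~\ref{lem:cliques}, the core and the tail are cliques of $G_{end}$. Hence exactly $t$ tail vertices share their color with a core vertex. In particular $t\le b$, and there are $u\in A$ and an index
\[
i\le b-t+1
\]
such that $c(u)=c(z_i)$. The pair $uz_i$ is entry number $2b+i$ on the list of $u$. It never becomes an edge, so it is blocked when it is examined. From now on, the graph $G$ and the quantities $d$, $\nu$, and $\kappa$ refer to this moment.

The final coloring $c$ is proper on $G$ and injective on $A$. Let $S\subseteq A$ be the set given by Lemma~\ref{lem:blocked}, and put $y:=|S|\le a$.

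We first show that $Q$ has not been nominated often. The vertex $u$ has at least $k-y$ neighbors outside $A$. By (F2), Maxi has played at most $i-1$ of the corresponding edges, so $d(u)\ge k-y-i+1$. Now \eqref{eq:progress} with $p=2b+i$ and \eqref{eq:param} give
\[
2\Big\lfloor\frac{\kappa(Q)}a\Big\rfloor\le4b+3i+D-k+y-1\le y-b-3t+2-7D .
\]
Since $Q$ is lucky, it follows that
\[
\min\{\nu(Q),k^2\}\le2\kappa(Q)+aD\le a(y-b-3t+4-6D)\le a(y-b-3t).
\]
The right-hand side is smaller than $k^2$, and therefore
\begin{equation}\label{eq:few}
\nu(Q)\le a(y-b-3t).
\end{equation}

On the other hand, $k-m+t\ge3b+t+1$ colors are absent from $Q$. For every $v\in S$ and every absent color $j$, Lemma~\ref{lem:blocked} lets us choose an edge $vw$ of $G$ with $c(w)=j$. These edges are distinct, and they all leave $Q$. Every list entry that contains a vertex of $A$ lies inside $Q$, so by (F2) all chosen edges were played by Mini. By \eqref{eq:nominate}, at most $\nu(Q)$ of them fail to be early at their endpoint $w$ outside $Q$. Each of the others shows that its endpoint $v$ is counted in $\sigma_{c(w)}(Q)$. With \eqref{eq:few} and $a=4b+1$, we conclude that
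\[
\sum_j\sigma_j(Q)\ge y(3b+t+1)-a(y-b-3t)=a(b+3t)-y(b-t)\ge4at,
\]
where the last step uses $y\le a$ and $t\le b$.
\end{proof}

\section{Playing Against Stars}\label{sec:stars}

The coin tosses in Section~\ref{sec:lower} are needed because a single edge of Mini can attack two vertices of small degree. If Mini builds stars, this rarely happens, and a simpler list strategy produces larger cliques.

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Maxi partitions $V$ into $\lceil n/(2\ell+1)\rceil$ parts of size at most $2\ell+1$ and distributes each part. Every list then has at most $\ell$ entries. In this proof, an edge of Mini is \emph{early at $v$} if it is one of her first $\ell$ edges at $v$. Whenever Mini's edge is early at one or both endpoints, Maxi gives the credit to one such endpoint.

There are at most $\ell n$ entries. As long as some remain, at least one is examined after each move of Mini. So whenever an entry is examined, Mini has played at most $\ell n$ edges. Call a vertex \emph{spoiled} if it lies on one of Mini's first $\ell n$ edges that is early at both endpoints. Each such edge is early at one of the $h$ vertices in the hypothesis. Hence there are at most $\ell h$ such edges and at most $2\ell h$ spoiled vertices.

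Suppose that $v$ is not spoiled and that an entry of its list is examined. So far, $v$ has received a credit for every edge that is early at $v$. Thus $d(v)\le\ell$, since otherwise $\ell$ credits in earlier turns would have exhausted its list. By (F2), Maxi's edges at $v$ lie inside its part. So the degree of $v$, including the examined entry, is at most $\ell+2\ell<k$, and by Lemma~\ref{lem:degree} the entry is not blocked.

It follows that the unspoiled vertices of each part form a clique of $G_{end}$. Therefore every color $j$ satisfies
\[
n_j-1\le\Big\lceil\frac n{2\ell+1}\Big\rceil-1+2\ell h\le\frac{n-1}{2\ell+1}+2\ell h ,
\]
and the number of missing edges is $\frac12\sum_jn_j(n_j-1)\le\frac1{2\ell+1}\binom n2+\ell hn$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have narrowed the range for the constant in the colorability saturation game from $[3/2,2]$ to $[3/2,8/5]$, without determining it. Theorem~\ref{thm:stars} and the solution of the case $k=4$ in \cite{keusch} suggest that building stars is asymptotically optimal for Mini.

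\begin{conjecture}
If $k\to\infty$ and $n/k\to\infty$, then $s(n,\chi_{>k})=\binom n2\big(1-\frac{3/2+o(1)}k\big)$.
\end{conjecture}

A different choice of $a$ and $b$ in our proof will not give this. Up to lower-order terms, the degree counts in Lemma~\ref{lem:cliques} require $2a\le k$ and $a+4b\le k$, and hence $a+b\le5k/8$. In addition, the edges between paired tails are of no use when both blocks are completed. It seems that Maxi would have to choose her cliques adaptively, and to regroup tail vertices only after Mini has actually blocked an edge.

Because of the fluctuations of the coin tosses, Theorem~\ref{thm:main} gives nothing new for small $k$. It would be interesting to know whether $s(n,\chi_{>3\ell+1})=\frac{\ell}{2\ell+1}n^2+o(n^2)$ for every fixed $\ell$. The first open case is $k=7$.

\begin{thebibliography}{10}

\bibitem{ajtai}
M.~Ajtai, J.~Aspnes, M.~Naor, Y.~Rabani, L.~J. Schulman, and O.~Waarts.
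\newblock Fairness in scheduling.
\newblock {\em Journal of Algorithms}, 29(2):306--357, 1998.

\bibitem{biro}
C.~Bir\'o, P.~Horn, and D.~J. Wildstrom.
\newblock An upper bound on the extremal version of Hajnal's triangle-free game.
\newblock {\em Discrete Applied Mathematics}, 198:20--28, 2016.

\bibitem{carraher}
J.~M. Carraher, W.~B. Kinnersley, B.~Reiniger, and D.~B. West.
\newblock The game saturation number of a graph.
\newblock {\em Journal of Graph Theory}, 85(2):481--495, 2017.

\bibitem{english}
S.~English, T.~Masa\v{r}\'{\i}k, G.~McCourt, E.~Meger, M.~S. Ross, and S.~Spiro.
\newblock Linear bounds for cycle-free saturation games.
\newblock arXiv:2108.05295, 2021.

\bibitem{faudree}
J.~R. Faudree, R.~J. Faudree, and J.~R. Schmitt.
\newblock A survey of minimum saturated graphs.
\newblock {\em The Electronic Journal of Combinatorics}, Dynamic Survey DS19, 2011.

\bibitem{furedi}
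Z.~F\"uredi, D.~Reimer, and \'A.~Seress.
\newblock Hajnal's triangle-free game and extremal graph problems.
\newblock {\em Congressus Numerantium}, 82:123--128, 1991.

\bibitem{hefetz}
D.~Hefetz, M.~Krivelevich, A.~Naor, and M.~Stojakovi\'c.
\newblock On saturation games.
\newblock {\em European Journal of Combinatorics}, 51:315--335, 2016.

\bibitem{hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{keusch}
R.~Keusch.
\newblock Colorability saturation games.
\newblock arXiv:1606.09099, 2016.

\bibitem{spiro}
S.~Spiro.
\newblock Saturation games for odd cycles.
\newblock arXiv:1808.03696, 2018.

\end{thebibliography}

\end{document}
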